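# Degrees of matroid blow-ups in every dimension

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this note we compute a family of projective degrees introduced by Aluffi in [A], and determine how they encode the characteristic polynomial $p(t)$ of a matroid.

Aluffi represents a matroid $M$ of rank $r$ by points of $\mathbb P^n$, and blows up the spans of its flats together with their intersections. The resulting variety $V^n$ carries a divisor class $\overline S(m)$ of degree $m^r$, with multiplicity $m^{r-r(F)}$ along each flat $F$. Let $d(m,n)$ be the degree, as an $n$-cycle, of the image of the map defined by this class. His theorem ([A], §0 and Theorem 4.4) states that
$$d(m,n)\equiv p(m)\pmod n\qquad\text{for every prime } n>r,$$
provided $M$ is *nice*, that is, has neither the four-point line nor the Fano plane as a minor. A general formula for $d(m,n)$ is left open there.

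We give such a formula, find the best modulus for every $n$, and obtain a version of the theorem for all loopless matroids, representable or not. For the last purpose the points must be placed differently. We call Aluffi's choice the *represented placement*. In the *free placement* the elements of $M$ go to linearly independent points, and the matroid only decides which subspaces are blown up, and with what multiplicities. Let $\rho$ be the dimension of the vector space spanned by the points. It is the rank of $M$ in the first case, and the number of elements in the second.

Here are some degrees for the free placement of the four-point line, which is not nice and has $p(m)=(m-1)(m-3)$:

| $d(m,n)$ | $m=2$ | $3$ | $4$ |
|---|---|---|---|
| $n=4$ | 77 | 4032 | 50301 |
| $5$ | 624 | 52800 | 1009908 |
| $6$ | 3314 | 518208 | 16692642 |
| $7$ | 14972 | 4756416 | 268251588 |

For instance, $14972\equiv-1=p(2)\pmod 7$. To state the general result, put
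$$g(\rho,n)=\frac{n}{\gcd\big(n,\operatorname{lcm}(1,\dots,\rho-1)\big)},\qquad h(\rho,n)=\prod_{\substack{\ell\text{ prime},\ \ell\mid g(\rho,n)\\ \ell-1\,\mid\, n-1}}\ell$$
for $n\ge\rho\ge2$. Both numbers equal $n$ when $n$ is prime.

**Theorem.** *For the free placement of any loopless matroid, $\overline S(m)$ is base point free for all $m\ge1$. For either placement, if $\overline S(m)$ is base point free and $\rho\ge 2$, the following hold for all $n\ge\rho$.*

1. *There are explicit polynomials $P_j$ of degree less than $\rho$, indexed by finitely many nonzero integers $j$, such that*
$$d(m,n)=\sum_jP_j(n)\,j^n\qquad\text{and}\qquad p(m)=\sum_jP_j(0)\,j .$$
2. *$d(m,n)\equiv p(m)\pmod{h(\rho,n)}$.*
3. *For the free placement, $d(m,n)\equiv p(m^n)\pmod{g(\rho,n)}$.*

*Both moduli are optimal for every $\rho$ and $n$: any modulus valid for all $m$ and all forests with at most $\rho$ edges divides the one given.*

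Aluffi's theorem is the case of (2) in which $M$ is nice, the placement is the represented one, and $n$ is prime. A second parameter extends the result to the Tutte polynomial (Corollary 3.3). The free placement also needs no auxiliary centers of blow-up, which answers a question in §1 of [A].

One would like to treat all matroids while keeping the range $n>r$. This is impossible. In the represented placement, matroids with different values of $p(m)$ can have the same $d(m,n)$ for all $n$. Moreover, any placement of an $N$-point line for which $\overline S(2)$ is base point free has $3^{\rho-1}\ge N$ (§4.2). The represented placement does work beyond nice matroids, for example for all binary projective geometries (§3.2), but we do not characterize the matroids for which it works.

A point in [A] needs correcting. The degrees are defined there through a class $S(m)$, which differs from $\overline S(m)$ along the auxiliary centers, and Lemma 4.1 of [A] identifies the maps given by the two classes. These maps can differ, and for $S(m)$ the congruence fails for the complete graph on four vertices (§4.3). We therefore read Aluffi's theorem as a statement about $\overline S(m)$, which is what his proof establishes. In the free placement the two classes coincide.

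Much is now known about these varieties. They are wonderful models in the sense of De Concini and Procesi [D-P]. Their intersection numbers obey a Hall–Rado rule, due to Postnikov [P] for coordinate subspaces and to B. Li [Li1] in general; see [B-E-S] and [E-L] for matroids and polymatroids. That rule is our starting point. It writes $d(m,n)$ as a sum over $n$-tuples of flats, and our formula evaluates this sum as a function of $n$. Sums over chains also appear in Eur's volume formula for matroids [Eu]. The characteristic and Tutte polynomials are known to be generating functions of mixed intersection numbers ([H-K], [B-E-S-T]), but those results concern other classes. We know of no earlier strengthening of Aluffi's congruence.

Section 1 describes the case of graphs, without proofs. The formula and the congruences are proved in §2, and base point freeness in §3. Section 4, on systems with base points, does not depend on §3. We work over an algebraically closed field $\mathbb K$ of any characteristic.

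## §1. Degrees as numbers of colorings

Let $G$ be a simple graph with $c$ components and at least one edge, so that $m^cp(m)$ is its chromatic polynomial. The represented placement sends an edge $\{a,b\}$ to the vector $e_a-e_b$. For either placement the degrees count sequences of colorings, which are not required to be proper.

**Theorem 1.1.** *The number $m^{cn}d(m,n)$ counts the sequences $\chi_1,\dots,\chi_n$ of $m$-colorings of the vertices of $G$ with the following property.*

*Represented placement: there are $\mathbb K$-valued functions $f_1,\dots,f_n$ on the vertices, spanning all functions modulo those constant on components, such that $f_i$ is constant along each edge that is monochromatic for $\chi_i$.*

*Free placement: the edges $e$ can be given distinct indices $i(e)$ so that $e$ is not monochromatic for $\chi_{i(e)}$.*

**Examples.** Both examples use the represented placement.

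(1) For the triangle, the formula of §2 reads
$$d(m,n)=(m^n-1)(m^n-2)-n(m-1)(m-2).$$
This reproduces the table in the introduction of [A].

(2) For the complete graph on $r+1$ vertices, Theorem 1.1 says that $d(2,n)$ is the number of $n\times r$ matrices of zeros and ones having rank $r$ over $\mathbb K$. For $r=3$ this is
$$8^n-6\cdot4^n-3\cdot3^n+17\cdot2^n-9$$
if $\operatorname{char}\mathbb K\ne2$, and $(2^n-1)(2^n-2)(2^n-4)$ otherwise. So the degrees can depend on the field. In the free placement they depend only on the matroid.

The optimal modulus tells us exactly in which dimensions the original congruence holds. Recall that a Carmichael number is a composite squarefree $n$ with $\ell-1\mid n-1$ for every prime $\ell\mid n$.

**Corollary 1.2.** *Let $n\ge\rho\ge2$. The congruence $d(m,n)\equiv p(m)\pmod n$ holds for all $m\ge1$ and the represented placements of all graphs of rank at most $\rho$ if and only if $n$ is a prime, or a Carmichael number with no prime factor less than $\rho$.*

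Thus $n=1729=7\cdot13\cdot19$ works for all graphs with at most eight vertices. For each $\rho$ there are infinitely many such composite $n$: every reduced residue class contains infinitely many Carmichael numbers [Wr], and we may take the class of $1$ modulo $\rho!$. On the other hand, $\rho=n-1$ gives a converse to Aluffi's theorem. If $n\ge3$ and the congruence holds for all graphs of rank less than $n$, then $n$ is prime.

## §2. The general formula

Let $W$ be a vector space of dimension $\rho\ge1$. Let $\mathcal P$ be a finite family of subspaces of $W$, closed under intersection and containing $0$ and $W$. We write $\mu(y)=\mu_{\mathcal P}(0,y)$ for its Möbius function.

For $n\ge\rho$ write $\mathbb P^n=\mathbb P(W\oplus U)$. Let $V^n$ be obtained by blowing up the proper transforms of the $\mathbb P(y)$, $0\ne y\in\mathcal P$, in order of increasing dimension. Denote by $E_y$ the exceptional divisor over $\mathbb P(y)$ and by $H_0$ the pull-back of the hyperplane class. For $x\in\mathcal P$ set
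$$H_x=H_0-\sum_{0\ne y\subseteq x}E_y .$$
We use two standard facts ([D-P], [Li2]; see also [A], §2).

**(a)** $V^n$ is nonsingular, and is the closure of $\mathbb P^n\setminus\mathbb P(W)$ in $\prod_{x\in\mathcal P}\mathbb P((W\oplus U)/x)$. The class $H_x$ is the pull-back of the hyperplane class of the factor indexed by $x$. In particular it is base point free.

**(b)** The divisors $E_y$ through any given point are indexed by a chain of $\mathcal P$.

A function $w:\mathcal P\to\mathbb Z$ determines the class
$$D_w=w_0H_0-\sum_{y\neq0}w_yE_y=\sum_{x\in\mathcal P}c_xH_x,\qquad\text{where}\quad w_y=\sum_{x\supseteq y}c_x .$$
By Möbius inversion,
$$c_0=\sum_{y\in\mathcal P}\mu(y)\,w_y. \tag{1}$$
If $w_W\ge0$, the sections of $D_w$ are the forms of degree $w_0$ with multiplicity at least $w_y$ along each $\mathbb P(y)$. The *degree* of a linear system is the degree of its image as an $n$-cycle, taken to be $0$ if the system is empty or the image has smaller dimension. If $D_w$ is base point free, this degree is $D_w^n$.

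### §2.1. The two placements

Let $M$ be a loopless matroid of rank $r\ge1$ on a set $\mathcal C$. In the represented placement, $\mathcal C$ is a family of vectors representing $M$ and spanning $W$. In the free placement, $\mathcal C$ is the standard basis of $W=\mathbb K^{\mathcal C}$. In both cases we identify each flat $F$ with its span, and $\mathcal P$ consists of all intersections of these spans. Members of $\mathcal P$ that are not flats are called *auxiliary*. Following [A], define
$$S(m)=m^rH_0-\sum_{F\ne\emptyset}m^{r-r(F)}E_F,\qquad \overline S(m)=\sum_Fp(M/F,m)\,H_F ,$$
and let $d(m,n)$ be the degree of $|\overline S(m)|$.

Möbius inversion in the lattice of flats gives $\sum_{F'\supseteq F}p(M/F',m)=m^{r-r(F)}$. So $\overline S(m)=D_w$, where every $w_y$ is an integer polynomial in $m$, and
$$c_0=p(m),\qquad w_F=m^{r-r(F)}\quad\text{for every flat }F. \tag{2}$$
In the free placement there are no auxiliary subspaces, since $\mathbb K^F\cap\mathbb K^{F'}=\mathbb K^{F\cap F'}$. In that case $\mathcal P$ is the lattice of flats, and $S(m)=\overline S(m)$.

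### §2.2. Top self-intersections

Fix $x_1,\dots,x_n\in\mathcal P$. For any subspace $y\subseteq W$, let $\kappa(y)$ be the number of indices $i$ with $x_i\not\supseteq y$. Put
$$B=\{y\in\mathcal P:\ \kappa(y)<\dim y\},$$
and note that $0\notin B$. The first lemma is a case of Theorem 1.1 of [Li1]; we include the short proof.

**Lemma 2.1.** *The product $H_{x_1}\cdots H_{x_n}$ is $1$ if general linear forms $f_i\in x_i^\perp\subseteq W^*$ span $W^*$, and is $0$ otherwise. The first case occurs exactly when $B=\emptyset$.*

*Proof.* By (a), general hyperplanes containing the $\mathbb P(x_i)$ give representatives of the $H_{x_i}$ whose intersection is finite and misses every $E_y$. As a scheme this intersection is $\Lambda\setminus\mathbb P(W)$, where $\Lambda\ne\emptyset$ is the linear space cut out by the hyperplanes. Hence either $\Lambda\subseteq\mathbb P(W)$ and the product is $0$, or $\Lambda$ is a reduced point outside $\mathbb P(W)$ and the product is $1$. The equations of the hyperplanes restrict to general $f_i\in x_i^\perp$, and $\Lambda$ misses $\mathbb P(W)$ exactly when these span $W^*$.

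By the defect form of Rado's theorem ([O], §11.2), spanning forms $f_i\in x_i^\perp$ exist if and only if $\dim\sum_{i\in I}x_i^\perp\ge\rho-n+|I|$ for all $I\subseteq\{1,\dots,n\}$. With $x_I=\bigcap_{i\in I}x_i$ and $x_\emptyset=W$, this says $\dim x_I\le n-|I|$. If the inequality fails for $I$, then $x_I\in B$. If $y\in B$, it fails for $I=\{i:x_i\supseteq y\}$. ∎

*Proof of Theorem 1.1.* The monochromatic edges of a coloring form a flat $F$, and each $F$ arises from $m^cp(M/F,m)$ colorings. In particular $\overline S(m)$ is a nonnegative combination of the $H_F$, so $d(m,n)=\overline S(m)^n$. Expand this power and apply Lemma 2.1.

In the represented placement, $W^*$ is the space of functions on the vertices modulo those constant on components, and $F^\perp$ consists of the functions constant along the edges of $F$. In the free placement, the $f_i$ are the rows of a matrix with prescribed zeros and otherwise general entries. Such a matrix has full column rank exactly when its columns can be matched to distinct rows through nonzero entries. ∎

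The next lemma shows that inclusion–exclusion over $B$ needs only chains. The argument is a counting form of Quillen's conical contraction [Q]. A related cancellation for bipartite matchings appears in [B-N].

**Lemma 2.2.** *The sum of $(-1)^{|C|}$ over all chains $C\subseteq B$, including the empty one, is $1$ if $B=\emptyset$ and $0$ otherwise.*

*Proof.* Assume $B\ne\emptyset$, and put $\delta(y)=\dim y-\kappa(y)$ for every subspace $y\subseteq W$. An index is counted by $\kappa(y+z)$ exactly when it is counted by $\kappa(y)$ or by $\kappa(z)$. An index counted by $\kappa(y\cap z)$ is counted by both. Hence
$$\delta(y\cap z)+\delta(y+z)\ge\delta(y)+\delta(z).$$
Replacing $y$ by the smallest member of $\mathcal P$ containing it does not change $\kappa(y)$. So $\delta$ attains its maximum at some $b\in\mathcal P$, and $b\in B$. The inequality now gives $\delta(y\cap b)\ge\delta(y)$, so that $y\cap b\in B$ whenever $y\in B$.

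For $y\in B$, let $\nu(y)$ be the sum of $(-1)^{|C|}$ over the chains of $B$ with largest element $y$. Removing that element shows that
$$\sum_{z\in B,\ z\subseteq y}\nu(z)=-1 .$$
Subtract the same identity for $y\cap b$. We find that $\nu$ sums to zero over the $z\in B$ with $z\subseteq y$ and $z\not\subseteq b$. By induction on $\dim y$, it follows that $\nu(y)=0$ whenever $y\not\subseteq b$. The sum in the statement is therefore $1+\sum_{z\in B,\,z\subseteq b}\nu(z)=0$. ∎

For $y\in\mathcal P$ and $k\ge0$ define the integer
$$a_{y,k}=\sum_{0=y_0\subsetneq\dots\subsetneq y_s=y}(-1)^s\sum_{k_1,\dots,k_s}\frac{k!}{k_1!\cdots k_s!}\prod_{j=1}^s\big(w_{y_{j-1}}-w_{y_j}\big)^{k_j}.$$
The outer sum is over chains of $\mathcal P$. The inner sum is over nonnegative integers with $k_1+\dots+k_s=k$ and $k_1+\dots+k_j<\dim y_j$ for $1\le j\le s$. These numbers do not depend on $n$, and they vanish for $k\ge\rho$. By Hall's chain formula for the Möbius function, $a_{y,0}=\mu(y)$.

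**Theorem 2.3.** *For every $w$ and every $n\ge\rho$,*
$$D_w^n=\sum_{y\in\mathcal P}\ \sum_{k=0}^{\rho-1}a_{y,k}\binom nk w_y^{\,n-k}.$$

*Proof.* Expand $(\sum c_xH_x)^n$ and apply Lemmas 2.1 and 2.2. After exchanging the sums,
$$D_w^n=\sum_{0=y_0\subsetneq\dots\subsetneq y_s}(-1)^s\sum c_{x_1}\cdots c_{x_n},$$
where the inner sum is over the $n$-tuples with $\kappa(y_j)<\dim y_j$ for $1\le j\le s$.

Fix the chain. Say that $x\in\mathcal P$ has type $j$ if it contains $y_{j-1}$ but not $y_j$. The $c_x$ of type $j$ add up to $w_{y_{j-1}}-w_{y_j}$. The remaining $x$ are those containing $y_s$, and their $c_x$ add up to $w_{y_s}$. If a tuple has $k_j$ entries of type $j$, then $\kappa(y_j)=k_1+\dots+k_j$. With $k=\sum k_j$, the tuples with given $k_1,\dots,k_s$ contribute
$$\binom nk\frac{k!}{k_1!\cdots k_s!}\;w_{y_s}^{\,n-k}\prod_{j=1}^s\big(w_{y_{j-1}}-w_{y_j}\big)^{k_j}.$$
Summing these terms gives the formula. ∎

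**Example.** Let $M$ be a line with $N$ points, so that $\mathcal P$ consists of $0$, the $N$ points, and $W$. Then
$$\overline S(m)^n=m^{2n}-Nm^n+\sum_{k=0}^{\rho-1}\binom nk\Big(N(m-1)^k-(m^2-1)^k\Big).$$
The case $N=3$, $\rho=2$ is the triangle of §1. The case $N=\rho=4$ gives the table in §0.

**Corollary 2.4.** *There are unique polynomials $P_j$, indexed by the nonzero integers and almost all zero, with $D_w^n=\sum_jP_j(n)j^n$ for all $n\ge\rho$. They have degree less than $\rho$, and*
$$P_j(0)=\sum_{y:\,w_y=j}\mu(y),\qquad \sum_jP_j(0)\,j=c_0 .$$

*Proof.* Take $P_j(n)=\sum_{w_y=j}\sum_ka_{y,k}\binom nkj^{-k}$. The terms of Theorem 2.3 with $w_y=0$ vanish, since $k<n$. Uniqueness follows from the linear independence of the sequences $n^kj^n$. The last identity is (1). ∎

In view of (2), this proves part (1) of the Theorem. For the free placement and $m\ge2$, the number $P_{m^k}(0)$ is the coefficient of $t^k$ in $p(t)$. A single value of $m$ then determines the whole characteristic polynomial.

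### §2.3. Congruences

In this subsection we fix $n\ge\rho\ge2$, and we allow $\dim W\le\rho$. Write $g=g(\rho,n)$ and $h=h(\rho,n)$. We first recall an elementary fact.

**Lemma 2.5.** *$g$ is the greatest common divisor of the $\binom nk$ with $0<k<\rho$.*

*Proof.* Let $v$ be the valuation at a prime $\ell$, and put $a=v(n)$. From $k\binom nk=n\binom{n-1}{k-1}$ we get $v\binom nk\ge a-v(k)$. Equality holds when $k=\ell^b$ with $b\le a$, because $\binom{n-1}{k-1}=\prod_{0<i<k}(n-i)/i$ and $v(n-i)=v(i)$ in this range. So the least valuation is $\max(0,\,a-\lfloor\log_\ell(\rho-1)\rfloor)$, which is $v(g)$. ∎

**Theorem 2.6.** *For every $w$,*
$$D_w^n\equiv\sum_{y\in\mathcal P}\mu(y)\,w_y^n\pmod g\qquad\text{and}\qquad D_w^n\equiv c_0\pmod h .$$
*In particular, if $\overline S(m)$ is base point free then $d(m,n)\equiv p(m)\pmod h$. If in addition there are no auxiliary subspaces, then $d(m,n)\equiv p(m^n)\pmod g$.*

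*Proof.* By Lemma 2.5, only the terms of Theorem 2.3 with $k=0$ survive modulo $g$. Each prime $\ell\mid h$ divides $g$, and satisfies $w_y^n\equiv w_y\pmod\ell$ by Fermat's theorem. The second congruence then follows from (1). The statements about $d(m,n)$ follow from (2), since $\sum_F\mu(F)m^{n(r-r(F))}=p(m^n)$ when $\mathcal P$ is the lattice of flats. ∎

**Proposition 2.7.** *If $d(m,n)\equiv p(m)\pmod N$ for all $m\ge1$ and all forests with at most $\rho$ edges, then $N\mid h$. If the same holds with $p(m^n)$ in place of $p(m)$, then $N\mid g$.*

*Proof.* For a forest with $e\ge1$ edges the two placements agree, $\mathcal P$ is Boolean of rank $e$, and $p(m)=(m-1)^e$. By Theorem 2.3, $d(m,n)$ is an integer polynomial in $m$. Either congruence therefore holds at $m=0$ as well.

At $m=0$ we have $w_W=1$ and $w_y=0$ for $y\ne W$. Only $y=W$ contributes to Theorem 2.3, and only the terms with $k_1=\dots=k_{s-1}=0$ contribute to $a_{W,k}$. So $a_{W,k}=(-1)^k\mu(W)$ for $k<e$, and
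$$d(0,n)-p(0)=(-1)^e\sum_{0<k<e}(-1)^k\binom nk .$$
Taking $e=2,\dots,\rho$ in turn shows that $N$ divides $\binom nk$ for $0<k<\rho$. Thus $N\mid g$ in both cases.

In the first case we also use $e=1$, which gives $N\mid m^n-m$ for all $m$. Let $\ell$ be a prime factor of $N$. Taking $m=\ell$ shows that $\ell^2\nmid N$. Taking $m$ to be a primitive root modulo $\ell$ shows that $\ell-1\mid n-1$. Hence $N\mid h$. ∎

This proves parts (2) and (3) of the Theorem, with their optimality. It also proves Corollary 1.2, since $h=n$ exactly when $n$ is squarefree and each prime $\ell\mid n$ satisfies $\ell\ge\rho$ and $\ell-1\mid n-1$.

**Remark.** Suppose $\overline S(m)$ is base point free on $V^n$. The base scheme $X\subset\mathbb P^n$ of the corresponding forms then pulls back to the divisor $\mathcal E=\sum_{y\ne0}w_yE_y$. With $w_0$ replaced by a variable $t$, Theorem 2.3 computes $(tH_0-\mathcal E)^n$, hence the degrees of all components of the Segre class of $X$. The zero-dimensional one is $s_0=-(-\mathcal E)^n$, and Theorem 2.6 gives $s_0\equiv m^r-p(m)\pmod h$. This extends Theorem 4.6 of [A], again read for $\overline S(m)$. For the triangle we get $s_0=3m^n-2-n(3m-2)$, in agreement with the table in §4 of [A].

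## §3. Base point freeness; the Tutte polynomial

For nice matroids, $\overline S(m)$ is a nonnegative combination of the $H_x$ ([A], Proposition 2.5). It is enough to have such an expression near each point.

**Lemma 3.1.** *Suppose that for every maximal chain $C$ of $\mathcal P$ there is a nonnegative integer combination $D_{w'}$ of the $H_x$ with $w'\ge w$ on $\mathcal P$ and $w'=w$ on $C$. Then $D_w$ is base point free.*

*Proof.* Given a point of $V^n$, use (b) to choose $C$ so that no $E_y$ with $y\notin C$ passes through it. Since $0\in C$,
$$D_w=D_{w'}+\sum_{y\notin C}(w'_y-w_y)E_y .$$
The first term is base point free by (a). The second is effective and misses the point. ∎

### §3.1. The free placement

Let $\widetilde V^n$ be the variety of the family of all coordinate subspaces $\mathbb K^A$, $A\subseteq\mathcal C$. For integers $m,z\ge1$, let $S(m,z)$ be the class $D_w$ on $\widetilde V^n$ with
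$$w_A=m^{r-r(A)}z^{|\mathcal C\setminus A|}.$$
The point is that $A\mapsto w_\emptyset-w_A$ is increasing and submodular for every matroid, whatever the signs of the $p(M/F,m)$. The greedy argument of Edmonds [Ed] therefore applies.

**Theorem 3.2.** *For every loopless matroid and all $m,z\ge1$, the class $S(m,z)$ is base point free on $\widetilde V^n$. The class $S(m)=\overline S(m)$ is base point free on the variety $V^n$ of the free placement.*

*Proof.* For $e\notin A$ we have
$$w_A-w_{A\cup e}=w_A\Big(1-z^{-1}m^{-(r(A\cup e)-r(A))}\Big).$$
Both factors are nonnegative and do not increase as $A$ grows, the second by submodularity of the rank. The same is then true of their product.

A maximal chain has the form $A_i=\{e_1,\dots,e_i\}$. Put $\beta_i=w_{A_{i-1}}-w_{A_i}\ge0$ and
$$D_{w'}=H_{\mathcal C}+\sum_i\beta_iH_{\mathcal C\setminus e_i},\qquad\text{so that}\qquad w'_A=w_\emptyset-\sum_{e_i\in A}\beta_i .$$
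Clearly $w'=w$ on the chain. For any $A$ and any $e_i\in A$, the monotonicity just proved gives $\beta_i\le w_{A\cap A_{i-1}}-w_{A\cap A_i}$. These bounds telescope to $w_\emptyset-w_A$, so $w'_A\ge w_A$. Lemma 3.1 proves the first assertion.

By (a), forgetting the factors that do not correspond to flats gives a birational morphism $\pi:\widetilde V^n\to V^n$ with $\pi^*H_F=H_F$. The multiplicity of $\pi^*\overline S(m)$ at $A$ is $\sum_{F\supseteq A}p(M/F,m)=m^{r-r(A)}$. Thus $\pi^*\overline S(m)=S(m,1)$. As $V^n$ is normal, every section of this class is a pull-back. As $\pi$ is surjective, $\overline S(m)$ has no base point. ∎

The Theorem of the introduction is now proved. To use the second parameter, let $T$ be the Tutte polynomial of $M$ and set
$$Q(m,z)=\sum_{A\subseteq\mathcal C}(-1)^{|A|}m^{r-r(A)}z^{|\mathcal C\setminus A|}=(-1)^rz^{|\mathcal C|-r}\,T\Big(1-mz,\ 1-\frac1z\Big).$$
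Thus $Q(m,1)=p(m)$.

**Corollary 3.3.** *Let $n\ge\rho=|\mathcal C|\ge2$, and let $d(m,z,n)$ be the degree of $|S(m,z)|$. Then*
$$d(m,z,n)\equiv Q(m^n,z^n)\pmod{g(\rho,n)},\qquad d(m,z,n)\equiv Q(m,z)\pmod{h(\rho,n)}.$$
*The single sequence $d(2,3,n)$, $n\ge\rho$, determines the Tutte polynomial.*

*Proof.* Here $\mu(A)=(-1)^{|A|}$, so the congruences follow from Theorems 2.6 and 3.2. For $(m,z)=(2,3)$ and $j=2^a3^b$, Corollary 2.4 shows that $|P_j(0)|$ is the number of subsets of rank $r-a$ and size $|\mathcal C|-b$. These numbers determine $T$. ∎

### §3.2. Projective geometries

Niceness is not necessary in the represented placement either.

**Proposition 3.4.** *Let $M$ be the projective geometry of rank $r$ over $\mathbb F_q\subset\mathbb K$, with its standard representation. Then $\overline S(m)$ is base point free for all $m\ge q$.*

*Proof.* The family $\mathcal P$ consists of the subspaces defined over $\mathbb F_q$, and $w_y=m^{r-\dim y}$. Given a maximal chain, choose coordinates in which its member $y_j$ of dimension $j$ is spanned by the first $j$ basis vectors. Let $\mathcal H_k$ be the set of hyperplanes defined over $\mathbb F_q$ whose equations involve only the first $k$ coordinates. Write $[i]=1+q+\dots+q^{i-1}$, with $[i]=0$ for $i\le0$. A member of $\mathcal P$ of dimension $j$ lies in at least $[k-j]$ members of $\mathcal H_k$, and $y_j$ lies in exactly that many.

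Put $\alpha_r=m-1$ and $\alpha_k=(m-1)(m-q)m^{r-k-1}$ for $k<r$. These numbers are nonnegative. Let
$$D_{w'}=H_W+\sum_{k=1}^r\alpha_k\sum_{x\in\mathcal H_k}H_x .$$
Then $w'_W=1$, and summing a geometric series gives
$$w'_{y_j}-w'_{y_{j+1}}=\sum_{k>j}\alpha_kq^{k-j-1}=(m-1)m^{r-j-1}.$$
So $w'=w$ on the chain, and $w'\ge w$ everywhere. Apply Lemma 3.1. ∎

Since $\overline S(1)=H_W$, the congruences of §2.3 hold for all binary projective geometries and all $m\ge1$. This includes the Fano plane, for which $p(3)=-2$.

## §4. Linear systems with base points

In the presence of base points the degree need not be a self-intersection on $V^n$. We show that the shape of the result survives, while the link with $p(m)$ can fail.

### §4.1. Arbitrary multiplicities

The next theorem applies to both $S(m)$ and $\overline S(m)$, for every represented matroid. Its proof follows the Hilbert series approach to Duistermaat–Heckman measures (compare [B-P]).

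**Theorem 4.1.** *Let $w_0\ge1$ and $w_W\ge0$, and let $d_n$ be the degree of $|D_w|$ on $V^n$. There are rational numbers $b_{j,k}$, almost all zero, such that*
$$d_n=\sum_{j=0}^{w_0}\sum_{k=0}^n b_{j,k}\binom nkj^{\,n-k}\qquad\text{for all }n\ge\rho .$$
*Consequently $d_n\equiv\sum_jj\,b_{j,0}\pmod n$ for all sufficiently large primes $n$.*

*Proof.* If $w_y\ge w_0$ for some $y\ne0$, every form in the system comes from $(W\oplus U)/y$, and all $d_n$ vanish. Otherwise the system contains $u^{w_0-1}\lambda$ for all $u\in U^*$ and all linear forms $\lambda$, so its map is birational onto the image. We assume this from now on.

Let $I_y\subseteq\operatorname{Sym}W^*$ be the ideal of $y$. Let $R_{1,j}$ be the space of forms of degree $w_0-j$ on $W$ lying in $I_y^{w_y-j}$ for all $y\ne0$, where nonpositive powers mean the unit ideal. The system is $\bigoplus_jR_{1,j}\otimes\operatorname{Sym}^jU^*$. The $R_{1,j}$ generate a bigraded algebra $R$, independent of $n$, with $R_{s,j}\subseteq\operatorname{Sym}^{sw_0-j}W^*$. The Hilbert function of the image is
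$$s\longmapsto\sum_j\dim R_{s,j}\binom{j+n-\rho}{n-\rho}.$$
Here $j\le sw_0$ and $\sum_j\dim R_{s,j}=O(s^\rho)$. It follows that $d_n/n!$ is the limit, as $s\to\infty$, of the coefficient of $t^n$ in
$$\Phi_s(t)=(t/s)^\rho\sum_j\dim R_{s,j}\;e^{jt/s}.$$

The Hilbert series $\sum\dim R_{s,j}\,\xi^s\zeta^j$ is rational, and its denominator is a product of factors $1-\xi\zeta^j$ with $0\le j\le w_0$. Partial fractions in $\xi$ give finitely many $\phi_{j,k}\in\mathbb Q(\zeta)$ such that
$$\sum_j\dim R_{s,j}\,\zeta^j=\sum_{j=0}^{w_0}\sum_{k\ge0}s^k\phi_{j,k}(\zeta)\,\zeta^{js}\qquad(s\gg0).$$
Expand $v^\rho\phi_{j,k}(e^v)=\sum_i\phi_{j,k,i}v^i$ in $\mathbb Q((v))$. Then
$$\Phi_s(t)=\sum_{j,k,i}\phi_{j,k,i}\,s^{k-i}\,t^ie^{jt}.$$
The coefficient of $t^n$ is a Laurent polynomial in $s$. Since it converges as $s\to\infty$, its limit is its constant term, which comes from $i=k$. This gives the formula, with $b_{j,k}=k!\,\phi_{j,k,k}$. The congruence follows from Fermat's theorem once the prime $n$ exceeds every $k$ and every denominator that occurs. ∎

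### §4.2. Long lines

The first proposition shows that in the represented placement no rule can recover $p(m)$ from the sequence $d(m,n)$ for all matroids.

**Proposition 4.2.** *Let $m\ge2$, and let $M$ be a line with $N>m^2-m+1$ points, in the represented placement. Then $d(m,n)$ is independent of $N$ for every $n$, whereas $p(m)=(m-1)(m+1-N)$.*

*Proof.* We use the notation of §4.1. For $1\le i\le m$, a member of $R_{1,m-i}$ is a binary form of degree $m^2-m+i$ with $N$ roots of multiplicity at least $i$. As $m^2-m+i<Ni$, it is zero. For $j\ge m$ no condition is imposed on $R_{1,j}$. The system thus consists of all forms of degree $m^2$ with multiplicity at least $m$ along the line, whatever $N$ is. ∎

The second shows that $\rho$ cannot be bounded in terms of the rank, however the points are placed.

**Proposition 4.3.** *Let $\mathcal P$ consist of $0$, $W$, and $N$ distinct points of $\mathbb P(W)$, with $\rho\ge2$. If the class $S(2)=4H_0-2\sum E_e-E_W$ is base point free on some $V^n$, then $N\le3^{\rho-1}$.*

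*Proof.* Let $X$ be the blow-up of $\mathbb P(W)$ at the $N$ points. It is the last center in the construction of $V^n$, and its normal bundle is a line bundle tensored with $U$. Hence $E_W=X\times\mathbb P(U)$, and $H_W$ is trivial on the copies of $X$. On such a copy, $S(2)=H_W+3H_0-\sum E_e$ restricts to $3H_0-\sum E_e$. Its top self-intersection $3^{\rho-1}-N$ must be nonnegative. ∎

### §4.3. The class $S(m)$

Finally we show that $S(m)$ and $\overline S(m)$ can have different degrees, even for graphs.

**Proposition 4.4.** *Take the represented placement of the complete graph on four vertices, with $\operatorname{char}\mathbb K\ne2$. For $m\ge2$ and $n\ge3$, the degree of $|S(m)|$ is*
$$d(m,n)+3\Big((2m-1)^n-1-2n(m-1)m^{n-1}\Big).$$
*For $n$ prime it is congruent to $p(m)+6(m-1)$ modulo $n$.*

*Proof.* The six points span four lines with three points each, and three *diagonals* with two points each. The auxiliary subspaces are the three points where two diagonals meet. They lie on none of the four other lines, and $\overline S(m)$ has multiplicity $2(m-1)+1$ at each of them.

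Consider a system of forms of degree $e$ on $\mathbb P^n$ with base ideal sheaf $\mathcal J$. Its degree is $(eH_0-\mathcal E)^n$ on the normalized blow-up of $\mathcal J$, where $\mathcal E$ is the exceptional divisor. The direct image of $\mathcal O(-s\mathcal E)$ is the integral closure $\overline{\mathcal J^s}$, and the higher direct images vanish for $s\gg0$. So the degree is
$$\lim_{s\to\infty}\frac{n!}{s^n}\,\chi\big(\overline{\mathcal J^s}(se)\big). \tag{3}$$

Let $\mathcal J\supseteq\mathcal J'$ be the base ideals of $|S(m)|$ and $|\overline S(m)|$. Let $\mathcal I_s$ be the ideal sheaf of functions with multiplicity at least $sm^{3-r(F)}$ along each nonempty flat $F$. Let $\mathcal I'_s\subseteq\mathcal I_s$ also require multiplicity $s(2m-1)$ at the auxiliary points. Since $\overline S(m)$ is base point free on $V^n$, we have $\overline{\mathcal J'^{\,s}}=\mathcal I_s'$. As $\mathcal I_s$ is integrally closed,
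$$\mathcal I'_s\subseteq\overline{\mathcal J^s}\subseteq\mathcal I_s .$$
We claim that the second inclusion is an equality. This needs checking only at an auxiliary point.

Choose affine coordinates $\xi,\eta,u_1,\dots,u_{n-2}$ there, so that the plane is $u=0$ and the two diagonals are its coordinate axes. Then $\mathcal I_s$ is generated by the monomials $\xi^a\eta^bu^\gamma$ with
$$|\gamma|\ge s,\qquad a+|\gamma|\ge sm,\qquad b+|\gamma|\ge sm. \tag{4}$$
After division by $s$, each such exponent vector dominates a convex combination of the exponents of the monomials $u_i(\xi\eta)^{m-1}$ and $u_i^m$. By the description of integral closures of monomial ideals ([H-S], §1.4), it suffices to show that these monomials lie in $\overline{\mathcal J}$.

The monomials $u_i(\xi\eta)^{m-1}$ lie in $\mathcal I'_1$. For $u_i^m$, let $\lambda_1,\lambda_2,\lambda_3\in W^*$ define three of the three-point lines. These lines cover all six points, so
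$$u_i^m\big(\lambda_1\lambda_2\lambda_3^{m-1}\big)^{m^2-m}$$
is a section of $S(m)$. The $\lambda_j$ are units at the auxiliary point, so $u_i^m\in\mathcal J$ there. This proves the claim.

By (3), the two degrees differ by the limit of $n!\,s^{-n}\operatorname{length}(\mathcal I_s/\mathcal I_s')$. At each auxiliary point the length is the number of solutions of (4) with $a+b+|\gamma|<s(2m-1)$. After scaling by $s$, the pairs $(a,b)$ allowed at height $|\gamma|=t$ fill a right isosceles triangle with legs $m-1-|t-m|$. Each of the three points therefore contributes
$$\frac{n!}{(n-3)!}\int_1^{2m-1}\frac{(m-1-|t-m|)^2}{2}\,t^{n-3}\,dt=(2m-1)^n-1-2n(m-1)m^{n-1},$$
as integration by parts shows. The congruence follows from Theorem 2.6 and Fermat's theorem. ∎

For $m=2$ and $n=5$ we have $p(2)=0$. The system $|\overline S(2)|$ has degree $26430$, a multiple of $5$, while $|S(2)|$ has degree $26676$.
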